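# Almost sure invariance principle for branching random walks in random environment in the whole regular growth phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida proved a central limit theorem in $L^2$ for branching random walks in a space-time i.i.d. environment, under a second moment condition. It was later shown to hold almost surely under the same condition, and in probability in the regular growth phase. We prove that it holds almost surely, in functional form, in the whole regular growth phase. The offspring law needs only a finite mean, and the step law only mean zero and finite variance. The main step is an almost sure invariance principle for directed polymers in the whole weak disorder phase, including the critical point.

## 1. Introduction

### 1.1 The model

Let $d\ge1$, and let $\kappa$ be a probability on $\mathbb Z^d$ with mean zero and $0<\sigma^2:=\sum_x|x|^2\kappa(x)<\infty$. Under $P_S$, let $S$ be the random walk from $0$ with step law $\kappa$. Paths are interpolated linearly, and we write
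$$S^{(n)}(s)=n^{-1/2}S_{ns}\quad(0\le s\le1),\qquad S_n^*=\max_{t\le n}|S_t|.$$
Let $\mathcal C=C([0,1],\mathbb R^d)$ with the supremum norm. Let $\gamma$ be the law on $\mathcal C$ of Brownian motion with the covariance of $\kappa$.

The environment is an i.i.d. family $q=(q_{t,x})_{(t,x)\in\mathbb N\times\mathbb Z^d}$ of probability laws on $\mathbb N=\{0,1,\dots\}$. At time $0$ there is one particle, at the origin. Given $q$, the particles behave independently. A particle $u$ located at $x$ at time $t$ jumps to a site $X_u$ with law $\kappa(\cdot-x)$. There it is replaced, at time $t+1$, by an independent number $K_u\sim q_{t,x}$ of children. For simple random walk this is the model of [Y].

Let $\mathbb T_n$ be generation $n$, let $N_n=|\mathbb T_n|$, and let $N_{n,x}$ be the number of its particles at $x$. Each $u\in\mathbb T_n$ has an ancestral path $S^u=(S^u_0,\dots,S^u_n)$. Let $K$ have the averaged offspring law $E[q_{0,0}(\cdot)]$, and put
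$$m_{t,x}=\sum_k kq_{t,x}(k),\qquad m=E[K].$$
**We assume throughout that $1<m<\infty$.** For a function $G$ of the path, set
$$\bar N_n(G)=m^{-n}\sum_{u\in\mathbb T_n}G(S^u),\qquad \bar N_n=m^{-n}N_n,\qquad \bar N_{n,x}=m^{-n}N_{n,x}.$$
The martingale $\bar N_n$ has a limit $\bar N_\infty$. *Regular growth* means $P(\bar N_\infty>0)>0$.

Given independent nonnegative weights $\zeta_{t,x}$ of mean one, the unnormalised *directed polymer measure* is
$$W_n(G)=E_S\Big[G(S)\prod_{t=0}^{n-1}\zeta_{t,S_t}\Big].$$
Its total mass $W_n=W_n(1)$ is a martingale with limit $W_\infty$. *Weak disorder* means $P(W_\infty>0)>0$. The polymer associated with the branching walk has $\zeta_{t,x}=m_{t,x}/m$.

### 1.2 Previous results

Consider simple random walk in $d\ge3$, with return probability $\pi_d$.

* Yoshida [Y] assumed $E[K^2]<\infty$. He proved that the central limit theorem for $(\bar N_{n,x})_x$ holds in $L^2$ if and only if
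$$E[m_{0,0}^2]/m^2<1/\pi_d.\tag{1}$$
* Nakashima [N] proved that it holds almost surely under the same hypotheses.
* Heil, Nakashima and Yoshida [HNY] replaced (1) by regular growth, under moment assumptions on the offspring. Their central limit theorem and invariance principle hold in probability.

The situation for polymers is parallel. Almost sure convergence is known in the $L^2$ region [IS, Bo, AZ]. In the whole weak disorder phase, Comets and Yoshida [CY] proved the invariance principle in probability. Lacoin [L] removed their moment assumptions, again obtaining convergence in probability, and hence almost sure convergence along a subsequence.

Junk [J1] records the expectation that almost sure convergence extends to the whole weak disorder phase. In [J2] he proved it for a Brownian polymer model, in the interior of that phase. Local limit theorems in the $L^p$ sense are known beyond the $L^2$ region [J3], and recently up to the critical point [JL2]. To my knowledge, almost sure convergence in the whole phase was open for both models.

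### 1.3 New results

**Theorem 1.** *Almost surely, for every bounded continuous $F:\mathcal C\to\mathbb R$,*
$$\lim_{n\to\infty}\bar N_n\big(F(S^{(n)})\big)=\bar N_\infty\,\gamma(F).\tag{2}$$
*If regular growth holds, then almost surely on the event of survival,*
$$\frac1{N_n}\sum_{u\in\mathbb T_n}\delta_{(S^u)^{(n)}}\ \Longrightarrow\ \gamma .$$
*In particular, $N_n^{-1}\sum_xN_{n,x}\delta_{x/\sqrt n}$ then converges weakly to the centred Gaussian law with the covariance of $\kappa$.*

**Theorem 2.** *Let the $\zeta_{t,x}$ be independent and nonnegative with mean one, not necessarily identically distributed. Almost surely, for every bounded continuous $F:\mathcal C\to\mathbb R$,*
$$\lim_{n\to\infty}W_n\big(F(S^{(n)})\big)=W_\infty\,\gamma(F).$$
*Thus, almost surely on $\{W_\infty>0\}$, the law of $S^{(n)}$ under the polymer measure $W_n(\cdot)/W_n$ converges weakly to $\gamma$.*

These two theorems are the main results. The next one identifies the regular growth phase and extends the equivalence in [Y] to every exponent.

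**Theorem 3.** *For $p\in[1,\infty)$ the following are equivalent.*

* *(a) The associated polymer martingale $W_n$ converges in $L^p$. In addition, $E[K\log_+K]<\infty$ if $p=1$, and $E[K^p]<\infty$ if $p>1$.*
* *(b) $\bar N_n$ converges in $L^p$.*
* *(c) The convergence (2) holds in $L^p$ for every bounded continuous $F$.*

*For $p=1$ these conditions are equivalent to regular growth, and $L^1$ convergence of $W_n$ is equivalent to weak disorder.*

For simple random walk in $d\ge3$, the standard second moment computation shows that $W_n$ converges in $L^2$ exactly when (1) holds. So the case $p=2$ gives the functional form of the main theorem of [Y].

The gain over (1) is strict. Take simple random walk in $d\ge3$ and $\zeta_{t,x}=e^{\beta\omega_{t,x}}/E[e^{\beta\omega_{t,x}}]$, with i.i.d. standard Gaussian $\omega_{t,x}$. Condition (1) holds on an interval $[0,\beta_2)$. Weak disorder holds on a closed interval $[0,\beta_c]$ with $\beta_c>\beta_2$; see [JL1] and the references there. With Poisson offspring of mean $m\zeta_{t,x}$, our results give the almost sure invariance principle for all $\beta\in[0,\beta_c]$.

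Under the hypotheses of the known localisation theorem, the range in Theorem 1 cannot be enlarged.

**Corollary 4.** *Let $S$ be simple random walk. Assume that $E[K^3]<\infty$, that $q_{0,0}(0)=0$ a.s., and that $m_{0,0}$ is not constant. The event that $N_n^{-1}\sum_xN_{n,x}\delta_{x/\sqrt n}$ converges weakly to $\mathcal N(0,I/d)$ has probability one under regular growth, and probability zero otherwise.*

*Proof.* Survival is certain, so the first claim follows from Theorem 1. If $\bar N_\infty=0$ a.s., Hu and Yoshida [HY] proved under these assumptions that $\limsup_n\sum_x(N_{n,x}/N_n)^2>0$ a.s. Weak convergence to an atomless law would force $\max_xN_{n,x}/N_n\to0$, which is incompatible with this. ∎

### 1.4 Method and standard tools

We have no rate for $W_n\to W_\infty$, so the existing proofs cannot simply be combined with the Borel–Cantelli lemma. Instead we reveal the weights one at a time. Then the errors at all scales can be assembled into martingale transforms of the total mass. This is an almost sure counterpart of the comparison between increments of $W_n(G)$ and of $W_n$ in [L].

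The remaining difficulty is almost sure tightness. For this we reveal the weights in an order dictated by *space* as well as time. This lets us erase the disorder in a distant half-space. A rearrangement argument then shows that few paths go deep into that half-space, whatever the other weights are. The passage to branching walks uses truncation and a cut at an intermediate generation, in the spirit of [AK].

Besides the theorems of Donsker and Doob, we use the following facts.

**(B)** (Burkholder [Bu, Theorem 1].) If $(M_k)$ is an $L^1$-bounded martingale and $(v_k)$ is predictable with $|v_k|\le1$, then $\sum_kv_k(M_k-M_{k-1})$ converges a.s.

**(M)** (Extended mapping theorem [Bi, Theorem 5.5].) Suppose that finite measures on $\mathcal C$ satisfy $\nu_n\Rightarrow\nu$. Suppose that measurable maps $\Xi_n,\Xi:\mathcal C\to\mathcal C$ satisfy $\Xi_nw_n\to\Xi w$ whenever $w_n\to w$. Then $\nu_n\circ\Xi_n^{-1}\Rightarrow\nu\circ\Xi^{-1}$.

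Let $\mathrm{BL}$ be the set of 1-Lipschitz functions $F:\mathcal C\to[-1,1]$. A countable subset of $\mathrm{BL}$ determines weak convergence of finite measures on $\mathcal C$. Hence almost sure weak convergence follows from almost sure convergence for each fixed $F\in\mathrm{BL}$.

## 2. Directed polymers: proof of Theorem 2

We identify events with their indicator functions.

### 2.1 Reduction to finitely many weights at each time

For $c\in\mathbb N$, let $W^c_n$ be the polymer obtained by replacing $\zeta_{t,x}$ with $1$ whenever $|x|>t+c$. Let $\Gamma_c=\{|S_t|>t+c\text{ for some }t\}$. By the strong law of large numbers, $P_S(\Gamma_c)\to0$ as $c\to\infty$. For $|G|\le1$,
$$|W_n(G)-W^c_n(G)|\le W_n(\Gamma_c)+W_n^c(\Gamma_c).$$
The right side is a nonnegative martingale with mean $2P_S(\Gamma_c)$. By Doob's inequality, its supremum over $n$ tends to $0$ in probability as $c\to\infty$. Taking $G=\frac12(F(S^{(n)})-\gamma(F))$ with $F\in\mathrm{BL}$, we see that it suffices to prove Theorem 2 for each $W^c$.

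For the rest of Section 2 we therefore assume that $\zeta=1$ outside a deterministic set $\Lambda\subset\mathbb N\times\mathbb Z^d$ for which every $\Lambda_n=\{(t,x)\in\Lambda:t<n\}$ is finite.

### 2.2 Revealing the weights in an arbitrary order

For finite $A\subset\Lambda$, put
$$W_A(G)=E_S\Big[G(S)\prod_{t:\,(t,S_t)\in A}\zeta_{t,S_t}\Big],\qquad W_A=W_A(1).$$
Thus $W_{\Lambda_n}(G)=W_n(G)$. For fixed bounded $G\ge0$, the process $W_A(G)$ along any increasing sequence of sets $A$ is a nonnegative martingale with mean $E_S[G]$.

**Lemma 5.** *Let $A_0\subset A_1\subset\cdots$ be finite deterministic subsets of $\Lambda$. Let $G_i$ be deterministic measurable functions of the path with $|G_i|\le1$.*

* *(a) If $\bigcup_iA_i=\Lambda$, then $W_{A_i}\to W_\infty$ a.s.*
* *(b) If $G_i\to0$ $P_S$-a.s., then $W_{A_i}(G_i)\to0$ a.s.*
* *(c) The series $\sum_i\big(W_{A_{i+1}}(G_i)-W_{A_i}(G_i)\big)$ converges a.s.*

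*Proof.* (a) Choose an interlaced chain $A_{i_1}\subset\Lambda_{k_1}\subset A_{i_2}\subset\Lambda_{k_2}\subset\cdots$ with indices tending to infinity. The total mass converges a.s. along this chain, along $(A_i)$, and along $(\Lambda_n)$. Hence the limits agree.

(b) Let $g_k=\sup_{i\ge k}|G_i|$. Then $\limsup_i|W_{A_i}(G_i)|\le\lim_iW_{A_i}(g_k)$. By Fatou's lemma the right side has mean at most $E_S[g_k]$, which tends to $0$.

(c) We may assume that $\bigcup_iA_i$ is infinite. Enumerate it as $z_1,z_2,\dots$ so that each $A_i$ is an initial segment. Put $Z_k=\{z_1,\dots,z_k\}$, and let $I_k$ be the indicator that the space-time path of $S$ visits $z_k$. For every bounded $G$,
$$W_{Z_k}(G)-W_{Z_{k-1}}(G)=(\zeta_{z_k}-1)\,W_{Z_{k-1}}(GI_k).$$
If $z_k\in A_{i+1}\setminus A_i$, set
$$v_k=\frac{W_{Z_{k-1}}(G_iI_k)}{W_{Z_{k-1}}(I_k)},\qquad\text{with }0/0=0.$$
Set $v_k=0$ if $z_k\in A_0$. Then $|v_k|\le1$, and $v_k$ depends only on $\zeta_{z_1},\dots,\zeta_{z_{k-1}}$. Moreover,
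$$W_{A_{i+1}}(G_i)-W_{A_i}(G_i)=\sum_{k:\,z_k\in A_{i+1}\setminus A_i}v_k\,(W_{Z_k}-W_{Z_{k-1}}).$$
Apply (B) to the nonnegative martingale $(W_{Z_k})$. ∎

### 2.3 A half-space without disorder

**Lemma 6.** *Let $a_1,\dots,a_k$ be real numbers with average $\bar a$. Let $\pi$ be a uniform permutation, and put $T_i=\sum_{l\le i}(a_{\pi(l)}-\bar a)$. For $r>0$,*
$$P\Big(\max_{0\le i\le k}|T_i|\ge r\Big)\le 8r^{-2}\sum_la_l^2.$$

*Proof.* Assume $k\ge2$, and let $h=\lfloor k/2\rfloor$. Given the first $i$ draws, the next increment of $T$ has mean $-T_i/(k-i)$. Hence $T_i/(k-i)$, $0\le i\le h$, is a martingale. The increments of $T$ are centred and have nonpositive covariances, so $E[T_h^2]\le\sum_la_l^2$. Doob's inequality gives
$$P\Big(\max_{i\le h}|T_i|\ge r\Big)\le\frac{k^2}{r^2}\,\frac{E[T_h^2]}{(k-h)^2}\le4r^{-2}\sum_la_l^2.$$
The process $(-T_{k-i})_i$ has the same law as $(T_i)_i$, which covers the remaining indices. ∎

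Fix a signed coordinate vector $e\in\{\pm e_1,\dots,\pm e_d\}$, and write
$$Y_t=e\cdot S_t,\qquad V_n=\sum_{t=1}^n(Y_t-Y_{t-1})^2.$$
The point of the next estimate is that it is uniform in the weights.

**Lemma 7.** *Let $r>0$ and $n\sigma^2\le v\le r^2/16$. Let $H=\prod_{t=0}^nh(t,S_t)$, where $h\ge0$ is deterministic and bounded, and $h(t,x)=1$ whenever $e\cdot x>r$. Then*
$$E_S\Big[H;\ \max_{t\le n}Y_t>4r,\ V_n\le v\Big]\le\frac{18v}{r^2}\,E_S[H].$$

*Proof.* An *excursion* is a maximal interval of times in $\{0,\dots,n\}$ on which $Y>r$. To each excursion on which $Y$ exceeds $2r$ we attach a *core* $[a,b]$. Here $a$ is the first time of the excursion with $Y_a>2r$. If the excursion contains $n$, then $b=n$. Otherwise $b$ is its last time with $Y_b>2r$. Cores are disjoint, and every $t\le n$ with $Y_t>4r$ lies in a core.

For $1\le a\le b\le n$, let $C_{a,b}$ be the event that $[a,b]$ is a core. Define
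$$\begin{aligned}
J_{a,b}&=\{\min\nolimits_{[a,b]}Y>r\},\qquad U_{a,b}=\{\max\nolimits_{[a,b]}Y>4r\},\\
O_a^-&=\{Y_a>2r\}\cap\{\exists s\in[0,a):\ Y_s\le r,\ \ r<Y_t\le2r\text{ for }s<t<a\},\\
O_b^+&=\{Y_b>2r\}\cap\{\exists s\in(b,n]:\ Y_s\le r,\ \ r<Y_t\le2r\text{ for }b<t<s\},
\end{aligned}$$
where all times are integers. Then
$$C_{a,b}=O_a^-\cap J_{a,b}\cap O_b^+\quad(b<n),\qquad C_{a,n}=O_a^-\cap J_{a,n}.$$
On $J_{a,b}$ we have $H=H_{a,b}:=\prod_{t\in[0,n]\setminus[a,b]}h(t,S_t)$. On $\{V_n\le v\}$, every step of $Y$ up to time $n$ has size at most $r$. On this event, therefore, $O_a^-$ implies $Y_a\in(2r,3r]$, and $O_b^+$ implies $Y_b\in(2r,3r]$.

*Cores with $b<n$.* Let $\mathcal E$ be generated by the steps $S_t-S_{t-1}$ with $t\notin(a,b]$, together with the unordered multiset of steps with $t\in(a,b]$. This $\sigma$-field determines $S_t$ for $t\le a$ and for $t\ge b$. It thus determines $O_a^-$, $O_b^+$ and $H_{a,b}$, and it also determines $V_n$ and $V_b-V_a$. Given $\mathcal E$, the steps in $(a,b]$ occur in uniformly random order.

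Work on the $\mathcal E$-measurable event $O=O_a^-\cap O_b^+\cap\{V_n\le v\}$, and put
$$\delta=8(V_b-V_a)/r^2\le1/2.$$
By Lemma 6, with conditional probability at least $1-\delta$, the path $Y$ stays on $[a,b]$ at distance less than $r$ from the chord joining its endpoints. (For $a=b$ this is trivial.) In that case $r<Y<4r$ on $[a,b]$. Hence, on $O$,
$$P_S(U_{a,b}\mid\mathcal E)\le\delta\le2\delta\,P_S(J_{a,b}\mid\mathcal E).$$
Multiplying by $H_{a,b}1_O$ and integrating gives
$$E_S[H;\,C_{a,b}\cap U_{a,b},\,V_n\le v]\le16r^{-2}\,E_S[H\,(V_b-V_a);\,C_{a,b},\,V_n\le v].$$
Since cores are disjoint, the sum of the right sides over $a\le b<n$ is at most $16vr^{-2}E_S[H]$.

*Cores with $b=n$.* Condition on $S_0,\dots,S_a$, and work on $O_a^-\cap\{Y_a\le3r\}$. By Kolmogorov's inequality, $\max_{a\le t\le n}|Y_t-Y_a|<r$ with conditional probability at least $1-v/r^2\ge1/2$. The same argument, with $\delta=v/r^2$, gives
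$$E_S[H;\,C_{a,n}\cap U_{a,n},\,V_n\le v]\le2vr^{-2}\,E_S[H;\,C_{a,n}].$$
The events $C_{a,n}$ are disjoint, so these terms sum to at most $2vr^{-2}E_S[H]$. ∎

### 2.4 Almost sure tightness

Put $n_j=4^j$.

**Proposition 8.** *For each integer $R\ge\sqrt{32}\,\sigma$, almost surely,*
$$\limsup_{j\to\infty}W_{n_j}\big(S^*_{n_j}>4\sqrt d\,R\,2^j\big)\le72\,d\,\sigma^2R^{-2}\,W_\infty .$$

*Proof.* Fix $e$ as above. Put $r_j=R2^j$ and $E_j=\{\max_{t\le n_j}Y_t\le4r_j\}$, and define
$$B_j=\{(t,x)\in\Lambda_{n_j}:e\cdot x\le r_j\},\qquad B_j'=\{(t,x)\in\Lambda_{n_j}:e\cdot x\le4r_j\}.$$
Then $B_j\subset B_j'\subset B_{j+2}$. Apply Lemma 5(c) to the chain $B_0\subset B_0'\subset B_2\subset B_2'\subset\cdots$ with test functions $E_0,0,E_2,0,\dots$, and likewise to the odd indices. The terms of a convergent series tend to zero, so
$$W_{B_j'}(E_j)-W_{B_j}(E_j)\to0\quad\text{a.s.}$$

Paths in $E_j$ do not visit $\Lambda_{n_j}\setminus B_j'$, so $W_{B_j'}(E_j)=W_{n_j}(E_j)$. The sets $B_j$ increase to $\Lambda$, so by Lemma 5(a) both $W_{B_j}$ and $W_{n_j}$ tend to $W_\infty$. Passing to complements gives
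$$W_{n_j}(E_j^c)-W_{B_j}(E_j^c)\to0\quad\text{a.s.}\tag{3}$$

For each realisation of the weights, apply Lemma 7 with $n=n_j$, $r=r_j$ and $v=2\sigma^2n_j$. Take $h=\zeta$ on $B_j$ and $h=1$ elsewhere. This yields
$$W_{B_j}(E_j^c)\le36\sigma^2R^{-2}\,W_{B_j}+W_{B_j}(V_{n_j}>2\sigma^2n_j).$$
By the strong law, $\lim_nV_n/n\le\sigma^2$ $P_S$-a.s. So the last term tends to $0$ a.s., by Lemma 5(b). Together with (3), this gives
$$\limsup_jW_{n_j}(E_j^c)\le36\sigma^2R^{-2}W_\infty.$$
Sum over the $2d$ choices of $e$. ∎

### 2.5 Completion of the proof

Fix $F\in\mathrm{BL}$, and put $F_j=F(S^{(n_j)})$. Fix an integer $L\ge1$.

*Step 1: the last $L$ scales can be ignored.* Restrict $j\ge L$ to one residue class modulo $L$. Apply Lemma 5(c) with $A_i=\Lambda_i$ and with $G_i=F_j$ for $n_{j-L}\le i<n_j$. Put $G_i=0$ for the finitely many remaining $i$. The Cauchy criterion, applied in each of the $L$ classes, gives
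$$\max_{n_{j-L}\le n\le n_j}\big|W_n(F_j)-W_{n_{j-L}}(F_j)\big|\to0\quad\text{a.s.}\tag{4}$$

*Step 2: the earlier scales barely move the path.* Write $k=n_{j-L}$. Let $\tilde F_j$ be $F$ evaluated at the path
$$s\mapsto2^{-j}\big(S_{n_js}-S_{(n_js)\wedge k}\big).$$
It depends only on the increments after time $k$, so $W_k(\tilde F_j)=W_kE_S[\tilde F_j]$. Also $|F_j-\tilde F_j|\le\min(2,2^{-j}S_k^*)$. We have $E_S[S_k^*]\le2\sigma\sqrt k$ and $2^{-j}\sqrt k=2^{-L}$. Therefore
$$\big|W_k(F_j)-W_kE_S[F_j]\big|\le2^{-L}(4\sqrt d\,R+2\sigma)\,W_k+2\,W_k\big(S_k^*>4\sqrt d\,R\sqrt k\big).$$

Define $j(n)$ by $n_{j(n)-1}<n\le n_{j(n)}$. Donsker's theorem gives $E_S[F_j]\to\gamma(F)$. Combining this with (4) and Proposition 8, we get, almost surely,
$$\limsup_n\big|W_n(F_{j(n)})-W_\infty\gamma(F)\big|\le\Big(2^{-L}(4\sqrt d\,R+2\sigma)+144\,d\,\sigma^2R^{-2}\Big)W_\infty .$$
Let $L\to\infty$ and then $R\to\infty$. It follows that, almost surely,
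$$\nu_n:=W_n\big(S^{(n_{j(n)})}\in\cdot\,\big)\Longrightarrow W_\infty\gamma.\tag{5}$$

*Step 3: rescaling.* Fix an environment for which (5) holds. Put $\lambda_n=n/n_{j(n)}\in[1/4,1]$ and $(\Theta_\lambda w)(s)=\lambda^{-1/2}w(\lambda s)$. Then
$$W_n(S^{(n)}\in\cdot\,)=\nu_n\circ\Theta_{\lambda_n}^{-1}.$$
Every subsequence has a further subsequence along which $\lambda_n$ converges to some $\lambda$. Along it, (M) gives the limit $W_\infty\,\gamma\circ\Theta_\lambda^{-1}$. This equals $W_\infty\gamma$ by Brownian scaling. Theorem 2 follows. ∎

## 3. Branching random walks: proof of Theorem 1

From now on $\zeta_{t,x}=m_{t,x}/m$. Let $\mathcal F_t$ be generated by $(q_{s,\cdot})_{s<t}$ and by the pairs $(K_u,X_u)$ of all particles in generations $s<t$. Let $\mathcal G_t=\mathcal F_t\vee\sigma(q)$.

Given $\mathcal G_t$, the pairs $(K_u,X_u)$, $u\in\mathbb T_t$, are independent. The environment at times $s\ge t$ is independent of $\mathcal F_t$. So, given $\mathcal F_t$, each single pair has law $\mathrm{Law}(K)\otimes\kappa(\cdot-S^u_t)$. Hence, for bounded $G=G(S_0,\dots,S_{t+1})$,
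$$E[\bar N_{t+1}(G)\mid\mathcal F_t]=\bar N_t\big(E_S[G\mid S_0,\dots,S_t]\big),\qquad E[\bar N_{t+1}(G)]=E_S[G].\tag{6}$$

Let $E_S^{t,x}$ denote expectation for the walk started from $x$ at time $t$. For $n\ge t$, put
$$W_n^{t,x}(G)=E_S^{t,x}\Big[G(S)\prod_{s=t}^{n-1}\zeta_{s,S_s}\Big],\qquad W_n^{t,x}=W_n^{t,x}(1).$$
The process $(W_n^{t,x})_{n\ge t}$ is an $(\mathcal F_n)$-martingale. It is independent of $\mathcal F_t$ and has the law of $(W_{n-t})_{n\ge t}$. Call its limit $W_\infty^{t,x}$.

**Lemma 9.** *Let $c_{t,x}\ge0$ be $\mathcal F_t$-measurable, with $\sum_{t,x}E[c_{t,x}]<\infty$. Then, almost surely,*
$$\lim_{k\to\infty}\ \sup_n\sum_{(t,x):\ t\le n,\ t+|x|\ge k}c_{t,x}W_n^{t,x}=0.$$

*Proof.* For fixed $k$, the sum is a nonnegative submartingale in $n$. Its mean is at most $\sum_{t+|x|\ge k}E[c_{t,x}]$. By Doob's inequality the supremum tends to $0$ in probability. It is decreasing in $k$, so it tends to $0$ a.s. ∎

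### 3.1 The case $E[K\log_+K]=\infty$

Fix an integer $c\ge1$. Let $N_n^c$ count the particles of generation $n$ whose ancestor $u\in\mathbb T_t$ satisfies $K_u\le cm^{t+1}$ for every $t<n$. Then
$$m^{-n}E[N_n^c]=\prod_{t<n}\big(1-m^{-1}E[K;\,K>cm^{t+1}]\big)\longrightarrow0,$$
because $\sum_tE[K;K>cm^{t+1}]=\infty$.

On $\{\sup_n\bar N_n\le c\}$, every $u\in\mathbb T_t$ has $K_u\le N_{t+1}\le cm^{t+1}$, so $N_n^c=N_n$ for all $n$. By Fatou's lemma, $\bar N_\infty=0$ a.s. on this event. Since $\sup_n\bar N_n<\infty$ a.s., we conclude that $\bar N_\infty=0$ a.s. Then (2) is trivial.

In Sections 3.2 and 3.3 we assume $E[K\log_+K]<\infty$.

### 3.2 The population as a summable superposition of polymers

For $u\in\mathbb T_t$, put
$$K_u'=K_u\,1\{K_u\le m^{t/2},\ |X_u|\le(t+1)^2\},\qquad K_u''=K_u-K_u'.$$
Since $(K'_u)^2\le m^{t/2}K_u$,
$$m^{-2t-2}E\sum_{u\in\mathbb T_t}(K_u')^2\le m^{-t/2}.\tag{7}$$
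By (6) and Chebyshev's inequality,
$$m^{-t-1}E\sum_{u\in\mathbb T_t}K_u''\le\varepsilon_t:=m^{-1}E[K;\,K>m^{t/2}]+\sigma^2(t+1)^{-3}.\tag{8}$$
Our assumption on $K$ gives $\sum_t\varepsilon_t<\infty$.

For a $\mathcal G_t$-measurable function $g$ on $\mathbb T_t\times\mathbb Z^d$, define
$$D_t[g]=m^{-t-1}\sum_{u\in\mathbb T_t}\Big(K_u\,g(u,X_u)-E[K_u\,g(u,X_u)\mid\mathcal G_t]\Big),$$
whenever the conditional expectations exist. Define $D_t'[g]$ and $D_t''[g]$ in the same way, using $K_u'$ and $K_u''$. Conditional independence gives
$$E\big[D_t'[g]^2\mid\mathcal G_t\big]\le m^{-2t-2}\sum_{u\in\mathbb T_t}E\big[(K_u')^2g(u,X_u)^2\mid\mathcal G_t\big].\tag{9}$$

Set $\Delta_{0,y}=1\{y=0\}$ and $b_{0,y}=0$. Writing $1_y(u,x)=1\{x=y\}$, define
$$\begin{aligned}
\Delta_{t+1,y}&=D_t[1_y]=\bar N_{t+1,y}-\sum_x\bar N_{t,x}\,\zeta_{t,x}\,\kappa(y-x),\\
b_{t+1,y}&=m^{-t-1}\sum_{u\in\mathbb T_t}\Big(K_u''1\{X_u=y\}+E[K_u''1\{X_u=y\}\mid\mathcal G_t]\Big).
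\end{aligned}$$
Both are $\mathcal F_{t+1}$-measurable, because the conditional expectations involve only $\mathcal F_t$ and $q_{t,\cdot}$.

We have $|D_t''[1_y]|\le b_{t+1,y}$, and (8) gives $\sum_yE[b_{t+1,y}]\le2\varepsilon_t$. Also $D_t'[1_y]=0$ for $|y|>(t+1)^2$. So (7), (9) and the Cauchy–Schwarz inequality give
$$\sum_yE\big|D_t'[1_y]\big|\le\big(2(t+1)^2+1\big)^{d/2}m^{-t/4}.$$
Consequently,
$$\sum_{t,x}E[b_{t,x}]<\infty,\qquad\sum_{t,x}E|\Delta_{t,x}|<\infty.\tag{10}$$

Let $\ell\le n$, and let $G$ be a bounded function of $(S_\ell,\dots,S_n)$. For $t<\ell$, the Markov property gives $W_n^{t,x}(G)=\zeta_{t,x}\sum_y\kappa(y-x)W_n^{t+1,y}(G)$. Therefore
$$\sum_y\Delta_{t+1,y}W_n^{t+1,y}(G)=\sum_y\bar N_{t+1,y}W_n^{t+1,y}(G)-\sum_x\bar N_{t,x}W_n^{t,x}(G).$$
All these sums converge absolutely a.s., since the sums of absolute values have finite mean. The branching property and telescoping now give
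$$E[\bar N_n(G)\mid\mathcal G_\ell]=\sum_x\bar N_{\ell,x}W_n^{\ell,x}(G)=\sum_{t=0}^{\ell}\sum_x\Delta_{t,x}W_n^{t,x}(G).\tag{11}$$

Take $G=1$ and $\ell=n\to\infty$. By (10) and Lemma 9,
$$\bar N_\infty=\sum_{t,x}\Delta_{t,x}W_\infty^{t,x}\quad\text{a.s.}$$
The two factors in each term are independent, so the series converges absolutely in $L^1$. Since $E[\Delta_{t,x}]=0$ for $t\ge1$,
$$E[\bar N_\infty]=E[W_\infty].\tag{12}$$

### 3.3 Proof of (2)

Since (2) holds for constants, it suffices to treat a fixed $F\in\mathrm{BL}$ with $\gamma(F)=0$. Put $\ell=\ell_n=\lfloor n^{1/4}\rfloor$. Let $G_n$ be $F$ evaluated at the path $s\mapsto n^{-1/2}S_{(ns)\vee\ell}$. It depends only on $(S_\ell,\dots,S_n)$.

*Step 1: $\bar N_n(F(S^{(n)}))-\bar N_n(G_n)\to0$ a.s.*

Put $\phi_n=\min(1,n^{-1/2}S^*_{\ell_n})$. Then $|F(S^{(n)})-G_n|\le2\phi_n$, and $\phi_n\to0$ $P_S$-a.s. by the strong law. By (6), the process $\bar N_n(\max_{k\le i\le n}\phi_i)$, $n\ge k$, is a submartingale. So for $\eta>0$,
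$$P\Big(\sup_{n\ge k}\bar N_n(\phi_n)>\eta\Big)\le\eta^{-1}E_S\Big[\sup_{i\ge k}\phi_i\Big]\longrightarrow0\qquad(k\to\infty).$$

*Step 2: $E[\bar N_n(G_n)\mid\mathcal G_\ell]\to0$ a.s.*

We use (11). We have $|W_n^{t,x}(G_n)|\le W_n^{t,x}$. By Lemma 9 with $c_{t,x}=|\Delta_{t,x}|$, it is therefore enough to show that $W_n^{t,x}(G_n)\to0$ a.s. for each fixed $(t,x)$.

Write $S_{t+i}=x+\tilde S_i$. For large $n$ we have $G_n=F(\Xi_n\tilde S^{(n-t)})$, where
$$(\Xi_nw)(s)=\frac x{\sqrt n}+\sqrt{1-\frac tn}\ \,w\Big(\frac{((ns)\vee\ell)-t}{n-t}\Big).$$
The time change converges uniformly to the identity, so $\Xi_nw_n\to w$ whenever $w_n\to w$. Theorem 2 for the shifted weights, together with (M), gives
$$W_n^{t,x}(G_n)\to W_\infty^{t,x}\gamma(F)=0\quad\text{a.s.}$$

*Step 3: $\bar N_n(G_n)-E[\bar N_n(G_n)\mid\mathcal G_\ell]\to0$ a.s.*

For $\ell\le t<n$ and $u\in\mathbb T_t$, define
$$g_{t,n}(u,y)=W_n^{t+1,y}\big(G_n(S^u_0,\dots,S^u_t,\,\cdot\,)\big).$$
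This function is $\mathcal G_t$-measurable, and $|g_{t,n}(u,y)|\le W_n^{t+1,y}$. By the branching property,
$$E[\bar N_n(G_n)\mid\mathcal G_{t+1}]=m^{-t-1}\sum_{u\in\mathbb T_t}K_u\,g_{t,n}(u,X_u).$$
Hence
$$\bar N_n(G_n)-E[\bar N_n(G_n)\mid\mathcal G_\ell]=\sum_{t=\ell}^{n-1}D_t[g_{t,n}].\tag{13}$$

Split $D_t=D_t'+D_t''$. The total contribution of the terms $D_t''$ is bounded in absolute value by
$$\sum_{t=\ell+1}^n\sum_yb_{t,y}W_n^{t,y}.$$
This tends to $0$ a.s., by (10) and Lemma 9.

For the terms $D_t'$, consider the $\sigma(q)$-measurable event
$$\Omega_n=\{W_n^{t,y}\le n^{2d+3}\text{ for all }1\le t\le n,\ |y|\le n^2\}.$$
By Markov's inequality, $P(\Omega_n^c)\le n(2n^2+1)^dn^{-2d-3}=O(n^{-2})$. So almost surely $\Omega_n$ occurs for all large $n$. For $u\in\mathbb T_t$ with $t<n$, we have $K_u'=0$ unless $|X_u|\le n^2$. Thus (7) and (9) give
$$E\Big[1_{\Omega_n}\sum_{t=\ell}^{n-1}\big|D_t'[g_{t,n}]\big|\Big]\le n^{2d+3}\sum_{t\ge\ell_n}m^{-t/4}.$$
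The right side is summable in $n$, so this contribution also tends to $0$ a.s.

Steps 1–3 prove (2).

### 3.4 The statement on survival

Suppose that $\theta:=P(\bar N_\infty>0)>0$. Given $\mathcal F_n$, the descendants of any one particle of $\mathbb T_n$ form a translated copy of the whole process. Hence
$$P(\bar N_\infty>0\mid\mathcal F_n)\ge\theta\,1\{N_n\ge1\}.$$
By Lévy's zero-one law, $\bar N_\infty>0$ a.s. on survival. Dividing (2) by $\bar N_n$ completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 3

**(b) ⇔ (c).** Taking $F=1$ shows that (c) implies (b). Conversely, $|\bar N_n(F(S^{(n)}))|^p\le\|F\|_\infty^p\bar N_n^p$, and the right side is uniformly integrable under (b). So (c) follows from Theorem 1.

**(a) ⇔ (b) for $p=1$.** We first recall the standard proof that $E[W_\infty]\in\{0,1\}$; see [CY, L]. For $n\ge k$,
$$W_n=\sum_xW_k(S_k=x)\,W_n^{k,x}.$$
Lemma 9 allows us to let $n\to\infty$ term by term. Hence $E[W_\infty\mid\mathcal F_k]=W_kE[W_\infty]$. Letting $k\to\infty$ gives $W_\infty=W_\infty E[W_\infty]$, which proves the claim. By Scheffé's lemma, weak disorder is therefore equivalent to $L^1$ convergence of $W_n$.

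Regular growth implies $E[K\log_+K]<\infty$, by Section 3.1. It then implies weak disorder, by (12). So regular growth implies (a). Under (a), (12) gives $E[\bar N_\infty]=1$, and Scheffé's lemma gives (b). Finally, (b) implies regular growth.

**(a) ⇔ (b) for $p>1$.** A martingale converges in $L^p$ if and only if it is bounded in $L^p$. Since $N_1$ has the law of $K$ and $W_n=E[\bar N_n\mid\mathcal G_0]$, condition (b) implies (a).

Assume (a), and put $p'=\max(1,p/2)<p$. We may assume that $\sup_tE[\bar N_t^{p'}]<\infty$. This is trivial for $p\le2$. For $p>2$ it follows by induction on $\lceil\log_2p\rceil$, because (a) for $p$ implies (a) for $p/2$.

As in (13),
$$\bar N_n=W_n+\sum_{t<n}D_t[g_{t,n}],\qquad\text{now with }g_{t,n}(u,y)=W_n^{t+1,y}.$$
For independent centred variables $\xi_1,\dots,\xi_N$, the Marcinkiewicz–Zygmund inequality gives
$$E\Big|\sum_i\xi_i\Big|^p\le C_pN^{p'-1}\sum_iE|\xi_i|^p.$$
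Apply this conditionally on $\mathcal G_t$. Then evaluate the resulting expectation by conditioning on $\mathcal F_{t+1}$ and on $\mathcal F_t$. With constants independent of $t$ and $n$,
$$\begin{aligned}
E\big|D_t[g_{t,n}]\big|^p&\le Cm^{-tp}\,E\Big[N_t^{p'-1}\sum_{u\in\mathbb T_t}K_u^p\,\big(W_n^{t+1,X_u}\big)^p\Big]\\
&\le Cm^{-tp}\,E[N_t^{p'}]\ E[K^p]\ \sup_kE[W_k^p]\ \le\ C'm^{-t(p-p')}.
\end{aligned}$$
Minkowski's inequality gives $\sup_n\|\bar N_n\|_p<\infty$, which is (b). ∎
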